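# Coprime generation of finite simple groups: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lubotzky and Tiep proved that every non-abelian finite simple group has generators $u,v$ such that $|u|,|v|,|uv|$ are pairwise coprime. We give a much shorter proof that needs no machine computation. For the classical groups we construct the generators directly. With three exceptions over $\mathbb F_2$, these groups need no characters and no lists of maximal subgroups.

## 1. Introduction

**Theorem 1** (Chen–Lubotzky–Tiep [CLT]). *Every non-abelian finite simple group $S$ is generated by two elements $u,v$ such that $|u|$, $|v|$, $|uv|$ are pairwise coprime.*

By a criterion of Chen, it follows that $S$ has a totally non-congruence presentation [CLT, §3].

**The known proof.** The proof in [CLT] is the only one I know. It chooses three conjugacy classes, shows by character theory that they contain a triple with product 1, and then excludes the maximal subgroups one at a time. Most of it concerns the classical groups. In low rank it goes through the tables of [BHR] group by group. In high rank it goes four times through the nine families of [GPPS]. Many small groups are settled by computer.

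**What is new.** For classical groups we build the triple so that one member has a root element among its powers.

* For linear, unitary and symplectic groups, two companion matrices do this in all ranks (§3). Coprimality makes the generated group perfect modulo scalars. This removes almost all entries from the classical list of groups generated by transvections.
* For orthogonal groups, Steinberg's cross-section gives a triple. We move a unipotent factor from one generator to the other until the generated group contains a full unipotent radical (§4). No classification of subgroups is used.

Alternating groups are handled by explicit permutations (§2). The remaining groups are treated by standard methods, arranged in two tables (§§5–6). There we rely, as [CLT] does, on published information about maximal subgroups. We use the classification of finite simple groups, but no result of [CLT] and no theorem on generating pairs of simple groups.

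In §7 we observe that the second theorem of [CLT], on smooth coverings, follows in a few lines from an earlier theorem.

**Conventions.** Let $a\ge2$, $e\ge3$ and $(a,e)\ne(2,6)$. By Zsigmondy's theorem there is a prime modulo which $a$ has order $e$. We write $\mathrm{ppd}(a,e)$ for such a prime; it is $\equiv1 \pmod e$. Groups of Lie type are defined over $\mathbb F_q$, where $q=p^f$. The following fact is well known.

**Lemma 2.** *If $xz=y$ and $|x|,|y|,|z|$ are pairwise coprime, then $\langle x,z\rangle$ is perfect and is the normal closure of $x$.*

*Proof.* Modulo the normal closure of $x$, the elements $y,z$ are equal and have coprime orders, so they are trivial. In an abelian quotient the order of $x=yz^{-1}$ divides $|y||z|$, so $x$ is trivial there. ∎

## 2. Alternating groups

Since $A_5\cong \mathrm{PSL}_2(4)$ and $A_6\cong \mathrm{PSL}_2(9)$, let $n\ge7$. Let $m$ be the odd member of $\{n-1,n\}$, and put
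$$u=(1\,2\,\dots\,m),\qquad v=\begin{cases}(1\,2)(3\,4)& n\text{ odd},\\ (4\,3\,2\,1)(5\;n)& n\text{ even}.\end{cases}$$
Then $uv$ is an $(m-2)$-cycle, so the three orders are pairwise coprime.

Multiply the involution in $\langle v\rangle$ by its conjugate under $u^3$, and square the result. This gives a 3-cycle on $\{3,4,5\}$ if $n$ is odd, and on $\{2,4,6\}$ if $n$ is even. These are consecutive points of the $m$-cycle $u$, respectively $u^2$. Hence $\langle u,v\rangle$ contains $A_m$. It is transitive on $n$ points, so it equals $A_n$.

## 3. Linear, unitary and symplectic groups

We use the following theorem, which predates the classification of simple groups. It is due to Kantor [Ka, Theorem II], Wagner [Wa] and their predecessors. See [Eb, Theorem 1.4] for this form.

**Transvection theorem.** *Let $F$ be a finite field and $n\ge2$. An irreducible subgroup of $\mathrm{SL}_n(F)$ generated by transvections is conjugate, for some subfield $F_0$, to one of the following:*

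(a) $\mathrm{SL}_n(F_0)$, $\mathrm{SU}_n(|F_0|^{1/2})$ *or* $\mathrm{Sp}_n(F_0)$;

(b) $\mathrm{SL}_2(5)<\mathrm{SL}_2(9)$ *or* $3.A_6<\mathrm{SL}_3(4)$;

(c) *in characteristic 2:* $\mathrm O_n^\pm(F_0)$, $C_j^{\,n-1}\rtimes S_n$, $S_{n+1}$, $S_{n+2}$, *or* $3.\mathrm{PSU}_4(3).2<\mathrm{SL}_6(4)$.

None of the groups in (c) is perfect.

The next lemma is Levelt's rigidity argument from the theory of hypergeometric groups (see [BH]).

**Lemma 3.** *Let $y,z\in\mathrm{SL}_n(F)$ be the companion matrices of coprime separable polynomials $P_1,P_2$. Then $x=yz^{-1}$ is a transvection, and $H=\langle y,z\rangle$ is absolutely irreducible. Moreover:*

1. *If $F=\mathbb F_{q^2}$ and the roots of each $P_i$ are permuted by $\xi\mapsto\xi^{-q}$, then $H$ preserves a nondegenerate Hermitian form.*
2. *If the roots of each $P_i$ are permuted by $\xi\mapsto \xi^{-1}$, then $H$ preserves a nondegenerate alternating form.*

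*Proof.* The matrix $y-z$ has rank one and $\det x=1$, so $x$ is a transvection.

Let $A,B$ be any matrices with characteristic polynomials $P_1,P_2$ such that $A-B$ has rank one. A common invariant subspace over $\overline F$ either lies in $\ker(A-B)$ or contains $\operatorname{im}(A-B)$. So $A=B$ on the subspace or on the quotient. As $P_1,P_2$ are coprime, the pair is absolutely irreducible.

Choose $v\neq0$ with $v,Av,\dots,A^{n-2}v\in\ker(A-B)$. By irreducibility, $v,Av,\dots,A^{n-1}v$ is a basis. In this basis $A$ and $B$ are companion matrices. Thus $(A,B)$ is conjugate to $(y,z)$.

Apply this to the inverse transposes of $y,z$, in case 1 with entries raised to the $q$-th power. We obtain a nondegenerate $H$-invariant form $\beta$, sesquilinear in case 1 and bilinear in case 2. It is unique up to a scalar by Schur's lemma. In case 1, Hilbert's Theorem 90 lets us rescale $\beta$ to be Hermitian.

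In case 2, write $xv=v+\varphi(v)e$, with $\varphi(e)=0$. From $\beta(xv,xe)=\beta(v,e)$ we get $\beta(e,e)=0$. From $\beta(xv,xv)=\beta(v,v)$ we then get $\beta(e,v)+\beta(v,e)=0$ whenever $\varphi(v)\ne0$, and hence for all $v$. The $H$-orbit of $e$ spans $F^n$, so $\beta$ is alternating. ∎

### The triple

Let $G$ be $\mathrm{SL}_n(q)$ or $\mathrm{SU}_n(q)$ with $n\ge3$, or $\mathrm{Sp}_n(q)$ with $n=2m\ge2$. Let $F$ be the field of its natural module and $Z$ its centre. We assume that $S=G/Z$ is simple, which excludes $\mathrm{SU}_3(2)$, $\mathrm{Sp}_2(2)$, $\mathrm{Sp}_2(3)$ and $\mathrm{Sp}_4(2)$.

Put $t=-q$ in the unitary case and $t=q$ otherwise. Let
$$(a,b)=\Big(\Big|\frac{t^n-1}{t-1}\Big|,\ |t^{n-1}-1|\Big)\ \text{ for }\mathrm{SL},\mathrm{SU},\qquad (a,b)=(q^m+1,\ q^m-1)\ \text{ for }\mathrm{Sp}.$$
These are the orders of two familiar cyclic maximal tori, and $\gcd(a,b)=|Z|$. Take $\lambda,\mu\in\overline F^\times$ of orders $a,b$. Define monic polynomials as follows.

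* $P_1$ has the roots $\lambda^{t^i}$, $0\le i<n$.
* For $\mathrm{SL}$ and $\mathrm{SU}$, $P_2$ has the roots $\mu^{t^i}$, $0\le i<n-1$, and the inverse of their product.
* For $\mathrm{Sp}$, $P_2$ has the roots $\mu^{\pm q^i}$, $0\le i<m$.

These $2n$ roots are distinct. Indeed, a coincidence would give $a\mid b$, or $a\mid t^i-1$ with $0<i\le n/2$, or $b\mid t^i-1$ with $0<i\le (n-1)/2$. For $\mathrm{Sp}$, the last condition becomes that $b$ divides a nonzero $q^i\pm1$ with $0\le i\le m/2$. Comparing sizes shows that this happens only for the four excluded groups.

Both polynomials lie in $F[X]$, and the roots of each have product 1. By Lemma 3 we may regard their companion matrices $y,z$ as elements of $G$. They have orders $a,b$, and $x=yz^{-1}$ is a transvection.

Since $|Z|$ divides both $t-1$ and $n$, the elements $y^{a/|Z|}$ and $z^{b/|Z|}$ are scalars, and each generates $Z$. So the images of $x,y,z$ in $S$ have the pairwise coprime orders
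$$p,\qquad a/|Z|,\qquad b/|Z|.$$

### Generation

Let $N$ be the normal closure of $x$ in $H=\langle y,z\rangle$. Lemma 2, applied to $H/Z$, gives $H=NZ=N'Z$. Hence $N$ is irreducible. The group $N/N'$ is a $p$-group of order dividing $|Z|$, so $N$ is perfect. Therefore $N$ is as in (a) or (b) of the transvection theorem. We show that $N=G$.

*Symplectic case.* Here $N$ is self-dual, so it is $\mathrm{Sp}_n(q_0)$ or the group $\mathrm{SL}_2(5)$ of (b). In the latter case $q\ge9$ is odd. Then one of $(q\pm1)/2$ is even and at least 4, so it is not an element order of $A_5$, a contradiction.

In the former case one of $\pm y$ lies in $N$. The eigenvalues of elements of $\mathrm{Sp}_{2m}(q_0)$ have order at most $q_0^m+1$. Thus $(q^m+1)/|Z|\le q_0^m+1$, which forces $q_0=q$.

*Linear and unitary cases.* Write $|F|=p^j$, and $\{n-1,n\}=\{k,k'\}$ with $k$ odd. Suppose first that $(|F|,k)\ne(4,3)$. The prime $r=\mathrm{ppd}(p,jk)\ge7$ divides $ab$ but not $|Z|$, so it divides $|N|$. It does not divide $|3.A_6|$. As $k$ is odd and $k>n/2$, it divides neither $|\mathrm{Sp}_n(F)|$ nor $|\mathrm{GL}_n(F_0)|$ for a proper subfield $F_0$.

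So $N=G$, unless $G=\mathrm{SL}_n(q_0^2)$ and $N=\mathrm{SU}_n(q_0)$. But in that case $\mathrm{ppd}(q_0,2k')$ divides $|N|$ and not $|\mathrm{SU}_n(q_0)|$, which is absurd.

Finally let $(|F|,k)=(4,3)$. The group $\mathrm{SU}_4(2)\cong\mathrm{PSp}_4(3)$ has been treated. For $\mathrm{SL}_3(4)$ and $\mathrm{SL}_4(4)$, the order of $N$ is divisible by $5\cdot7$ and $7\cdot17$ respectively. This leaves only $N=G$.

## 4. Orthogonal groups

Let $V$ be a nondegenerate quadratic space over $\mathbb F_q$, with quadratic form $Q$ and dimension $d\in\{2n,2n+1\}$. By §3 we may assume that $d\ge7$, and that $q$ is odd if $d$ is odd. We postpone $\Omega_8^\pm(2)$ and $\Omega^+_{10}(2)$ to §§5–6. It suffices to find $u,v$ in $\Omega=\Omega(V)$.

Put $k=\lfloor (d-3)/2\rfloor\ge2$. Fix mutually orthogonal hyperbolic pairs $(e_i,e_i')$ for $1\le i\le k+1$, and set
$$V_0=\langle e_1,e_1'\rangle^\perp,\qquad \Pi=\langle e_1,e_2\rangle.$$
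For a singular vector $a\neq0$ and $b\in a^\perp$, the Siegel transformation
$$E(a,b):\ \xi\mapsto \xi+(\xi,b)a-(\xi,a)b-Q(b)(\xi,a)a$$
lies in $\Omega$ [Ta, Ch. 11]. It is additive in $b$ and trivial exactly when $b\in\langle a\rangle$. Also $gE(a,b)g^{-1}=E(ga,gb)$ for every isometry $g$. Write $E(b)=E(e_1,b)$. We use two standard descriptions.

* $R=E(V_0)\cong V_0$ is the unipotent radical of the stabiliser of $\langle e_1\rangle$. Together with the opposite radical, belonging to $\langle e_1'\rangle$, it generates $\Omega$.
* The unipotent radical $U$ of the stabiliser of $\Pi$ is generated by the $E(a,b)$ with $a\in\Pi$, $b\in\Pi^\perp$. The group $K=U\rtimes \mathrm{SL}(\Pi)$ contains $R$, centralises $Y=E(\langle e_2\rangle)$, and acts trivially on $\Pi^\perp/\Pi$. The map $E(a,b)\mapsto a\otimes b$ induces a $K$-isomorphism $U/Y\cong\Pi\otimes(\Pi^\perp/\Pi)$.

For $a\in\Pi$ and $c,c'\in V_0\cap e_2^\perp$, the conjugation formula gives
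$$E(a,c')\,E(c)\,E(a,c')^{-1}=E(c)\,E\big(e_1,(c,c')a\big).\tag{1}$$

### Step 1. Two semisimple classes

Put $r_e=\mathrm{ppd}(p,fe)$. Choose $z\in\Omega(V_0)$ and $y\in\Omega$ of the following orders. The primes exist because of our three exclusions.

| case | $V$ | order of $z$ | order of $y$ |
|---|---|---|---|
| (i) | $d$ odd, or minus type | $r_{2n-2}$ | $r_{2n}$ |
| (ii) | plus type, $n$ odd | $r_{2n-4}$ | $r_n$ |
| (iii) | plus type, $n$ even | $(q^{n-1}-1)/(q-1)$ | $r_{2n-2}$ |

An element of order $r_{2j}$ is taken to be irreducible on a $2j$-space of minus type and trivial on its orthogonal complement. The elements $y$ in (ii) and $z$ in (iii) are powers of a Singer cycle of $\mathrm{GL}(W)$. They act on a decomposition $W\oplus W^*$ of $V$, respectively $V_0$, into totally singular subspaces.

The orders $|y|,|z|$ are odd, and $|y|$, $|z|$, $p(q+1)$ are pairwise coprime. (In (iii), $|z|\equiv1 \pmod{q+1}$.)

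Let $D_0=(z-1)V_0$, a nondegenerate subspace of dimension at least 4. In (i) and (ii) it is an irreducible $\mathbb F_p[z]$-module.

In (iii), an eigenvalue $\lambda$ of $z$ on $W$ has order greater than $q^{(n-1)/2}+1$. So the $\lambda^{\pm p^i}$ with $0\le i<f(n-1)$ are distinct. Hence $W$ and $W^*$ are the only proper nonzero $\mathbb F_p[z]$-submodules of $D_0=V_0$.

For $y$ on $V$ and for $z$ on $V_0$, the eigenvalue 1 has multiplicity at most 2 and all other eigenvalues are simple. So $y$ and $z$ are regular semisimple in $\Omega(V)$ and $\Omega(V_0)$ respectively.

### Step 2. Positioning the elements

**Steinberg's theorem** [St, Theorem 1.4]. *Let $X_1,\dots,X_n$ be the simple root subgroups of a simply connected semisimple algebraic group, and let $\sigma_i$ represent the simple reflections. Then $X_1\sigma_1\cdots X_n\sigma_n$ meets every regular conjugacy class in exactly one point.*

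**Lemma 4.** *After replacing $y,z$ by elements with the same eigenvalues, the following hold.*

1. *$y=E(b)\,x\,z$ for some $b\in V_0$ and some $x\in\mathrm{SL}(\Pi)$ of order $q+1$.*
2. *A $z$-invariant subspace containing $e_2$ contains a totally singular $k$-space, and is not itself totally singular.*
3. *$\langle R,y\rangle=\Omega$.*

*Proof.* Work in the algebraic group $\mathrm{Spin}(V)$, with the usual numbering $\alpha_1=\varepsilon_1-\varepsilon_2,\dots$ of the simple roots. The sets
$$\Sigma_1=X_1\sigma_1,\qquad \Sigma_0=X_2\sigma_2\cdots X_n\sigma_n,\qquad \Sigma=\Sigma_1\Sigma_0$$
are Steinberg's cross-sections for $\mathrm{SL}(\Pi)$, $\mathrm{Spin}(V_0)$ and $\mathrm{Spin}(V)$.

We choose each $\sigma_i$ in its root $\mathrm{SL}_2$, compatibly with the Frobenius map. That map then fixes every factor $X_i\sigma_i$, except that in minus type it swaps the last two, which commute. So the three sections are Frobenius-stable. By uniqueness, a Frobenius-stable regular class meets its section in a rational point. We may therefore take $x,z,y$ to be images of rational points of $\Sigma_1,\Sigma_0,\Sigma$.

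Put $w=\sigma_1\cdots\sigma_n$. Moving the $\sigma_i$ to the right gives $\Sigma=X_{\beta_1}\cdots X_{\beta_n}w$, where $\beta_i=\sigma_1\cdots\sigma_{i-1}(\alpha_i)$. Each $\beta_i$ has $\alpha_1$-coefficient 1. Hence both $y$ and $xz$ lie in $Rw$, which proves part 1.

The element $w$ maps
$$\langle e_1\rangle\to\langle e_2\rangle\to\dots\to\langle e_{k+1}\rangle\to\langle e_1'\rangle .$$
So $\langle R,y\rangle=\langle R,w\rangle$ contains the radical opposite to $R$. This proves part 3.

In the same way $z=E(e_2,b')w'$, where $w'=\sigma_2\cdots\sigma_n$ maps $\langle e_2\rangle\to\dots\to\langle e_{k+1}\rangle\to\langle e_2'\rangle$. Thus $e_2,ze_2,\dots,z^{k-1}e_2$ span $\langle e_2,\dots,e_{k+1}\rangle$, and $(ze_{k+1},e_2)\ne0$. This proves part 2. ∎

### Step 3. Distributing the factor $E(b)$

By Lemma 4(2), $z$ does not fix $e_2$, so $D_0\not\subseteq e_2^\perp$. Hence we can write $b=b_0+b_1$ with $b_0\in D_0$ and $b_1\in V_0\cap e_2^\perp$. Put
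$$u=E(b_1)\,x,\qquad v=z\,E(b_0).$$
Then $uv=E(b_0)^{-1}yE(b_0)$. Also $v$ is conjugate to $z$, because $E(c)^{-1}zE(c)=zE(c-z^{-1}c)$ for $c\in V_0$.

The element $x$ is irreducible on $\Pi$, so it fixes no nontrivial element of $U/Y$. Since $u^{q+1}$ lies in $U$ and commutes with $u$, it lies in $Y$. So $|u|$ divides $p(q+1)$. Therefore $|u|,|v|,|uv|$ are pairwise coprime for every choice of $b_0,b_1$.

**Claim.** *For some choice, $u^{q+1}\neq1$.*

Let $D_1=D_0\cap e_2^\perp$. Changing the choice replaces $u$ by $gu$, for any $g\in E(D_1)$. Suppose that all these elements $gu$ have order $q+1$.

As $D_1$ is a hyperplane of $D_0$, there are $c,c'\in D_1$ with $(c,c')\ne0$. Take $a\in\Pi$ with $a-xa=e_1$. Then $a\notin\langle e_1\rangle$. Put $h=E(a,c')$. Computing in $U/Y$ gives
$$h(gu)h^{-1}\equiv gE(c')u \pmod Y\qquad\text{for all } g\in E(D_1).$$
Both sides have order $q+1$ and centralise the $p$-group $Y$, so they are equal. Comparing $g=1$ with $g=E(c)$ shows that $h$ commutes with $E(c)$. This contradicts (1) and proves the claim.

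### Step 4. Generation

Make a choice as in the claim, and put
$$H=\langle u,v\rangle,\qquad D=\{c\in V_0: E(c)\in H\}.$$
It suffices to show that $R\le H$. Indeed, then $y\in H$, and Lemma 4(3) applies.

The set $D$ is an $\mathbb F_p[z]$-submodule of $V_0$. By the claim it contains a nonzero multiple of $e_2$. In (iii), Lemma 4(2) shows that $e_2\notin W\cup W^*$, so $D=V_0$ and we are done.

In (i) and (ii), applying $z-1$ gives $D\cap D_0\ne0$, so $D\supseteq D_0$. This settles minus type, where $D_0=V_0$.

In the remaining cases $D_0$ has dimension $2k$ and minus type, so $e_2\notin D_0$ by Lemma 4(2). For $c'\in D_1$ we have $uE(c')u^{-1}\in E(xe_1,c')Y$. Hence, by (1), the commutators of $E(D_1)$ with $uE(D_1)u^{-1}$ fill $Y$. Therefore
$$D\supseteq D_0\oplus\langle e_2\rangle .$$
If $d$ is odd, this is $V_0$.

Only (ii) is left. There $D_0\oplus\langle e_2\rangle=V_0\cap t^\perp$ for a nonzero vector $t\in V_0$. It lies in the anisotropic plane $V_0\cap D_0^\perp$, so $zt=t$ and $t\in\Pi^\perp\setminus\Pi$.

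The group $K$ acts on the affine plane $t+\Pi$ as $\mathrm{ASL}_2(q)$. The kernel is generated by $Y$, the group $E(V_0\cap t^\perp\cap e_2^\perp)$, and its $u$-conjugate. So the kernel lies in $H$.

The subgroup $E(V_0\cap t^\perp)$ of $H$ induces all shears fixing the line $L=t+\langle e_1\rangle$ pointwise. Its $u$-conjugate does the same for the line $uL$, which meets $L$ in a single point $t'$. So $H\cap K$ induces the whole stabiliser $\mathrm{SL}_2(q)$ of $t'$.

Now $v$ fixes $L$ pointwise, whereas $uv$, being conjugate to $y$, fixes no nonzero vector. So $u\in H\cap K$ moves $t'$. Point stabilisers in the 2-transitive group $\mathrm{ASL}_2(q)$ are maximal. Hence $H\ge K\ge R$, as required.

## 5. Exceptional groups, $\Omega_8^-(2)$ and $\Omega_{10}^+(2)$

We combine Gow's theorem with the overgroups of a torus, a method also used in [FMP].

**Gow's theorem** [Go, Theorem 2]. *Let $S$ be simple of Lie type in characteristic $p$. Let $y,z\in S$ be regular semisimple, that is, with centralisers of order prime to $p$. Then every nonidentity $p'$-element of $S$ lies in $y^Sz^S$.*

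The second column below is the order of a cyclic maximal torus $\langle y\rangle$. The third lists all maximal subgroups containing it, with $N=N_S(\langle y\rangle)$. These two columns are Weigel's result [We], as completed in [GM, Proposition 2.11 and Table 6]. For the last two rows they come from [At].

Write $\Phi_e=\Phi_e(q)$ and $\ell_e=\mathrm{ppd}(q,e)$. For $G_2(q)$, let $\epsilon=-1$ if $q\equiv1\pmod 3$, and $\epsilon=1$ otherwise.

| $S$ | order of $y$ | maximal overgroups | order of $z$ | order of $x$ |
|---|---|---|---|---|
| ${}^2B_2(q)$, $q\ge8$ | $q+1+\sqrt{2q}$ | $N$ | $q+1-\sqrt{2q}$ | $q-1$ |
| ${}^2G_2(q)$, $q\ge27$ | $q+1+\sqrt{3q}$ | $N$ | $q+1-\sqrt{3q}$ | $q-1$ |
| ${}^2F_4(q)$, $q\ge8$ | $\Phi_3+\Phi_2\sqrt{2q}$ | $N$ | $\Phi_3-\Phi_2\sqrt{2q}$ | $q-1$ |
| $G_2(q)$, $q\ge3$ | $q^2+\epsilon q+1$ | $\mathrm{SL}_3^\epsilon(q).2$; also $L_2(13)$ if $q\le4$ | $\ell_6$ if $\epsilon=1$, else $\ell_3$ | $q^2-1$ |
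| ${}^3D_4(q)$ | $\Phi_{12}$ | $N$ | $\ell_3$, with $z\in G_2(q)$ | $q+1$ |
| $F_4(q)$ | $\Phi_{12}$ | ${}^3D_4(q).3$; also ${}^2F_4(2)$, $L_4(3).2$ if $q=2$ | $\ell_8$ | $\ell_4$ |
| $E_6(q)$ | $\Phi_9/(3,q-1)$ | $\mathrm{SL}_3(q^3).3$ | $\ell_8$ | $\ell_4$ |
| ${}^2E_6(q)$ | $\Phi_{18}/(3,q+1)$ | $\mathrm{SU}_3(q^3).3$ | $\ell_8$ | $\ell_4$ |
| $E_7(q)$ | $\Phi_2\Phi_{18}/(2,q-1)$ | ${}^2E_6(q)_{\rm sc}.D_{q+1}$ | $\ell_7$ | $\ell_4$ |
| $E_8(q)$ | $\Phi_{30}$ | $N$ | $\ell_{24}$ | $\ell_4$ |
| $\Omega_8^-(2)$ | 17 | $L_2(16).2$ | 7 | 3 |
| $\Omega_{10}^+(2)$ | 31 | $2^{10}{:}L_5(2)$ | 17 | 3 |

The elements $y$ and $z$ are standard regular semisimple elements. In the first three rows $z$ is self-centralising. In the other rows its centraliser in the simply connected group is a maximal torus, of respective order
$$q^2-\epsilon q+1,\quad \Phi_3^2,\quad \Phi_8,\quad (q^2-1)\Phi_8,\quad (q^2-1)\Phi_8,\quad q^7-1,\quad \Phi_{24},\quad 21,\quad 51.$$

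By Gow's theorem we may replace $y,z$ by conjugates so that $x=yz^{-1}$. The three orders are pairwise coprime, so $H=\langle x,z\rangle$ is perfect by Lemma 2. Where $N$ is listed it is solvable, so it does not contain $H$.

Every other listed overgroup has order prime to $|z|$, apart from $L_2(13)$. That group has no element of order $q^2-1\in\{8,15\}$. Hence $H=S$.

## 6. The sporadic groups, the Tits group and $\Omega_8^+(2)$

The data in this section are from the Atlas [At]. For the completed lists of maximal subgroups see [Wi, DLP].

Let $x,y,z$ lie in a finite group $S$. By Frobenius' formula, the number of pairs in $x^S\times z^S$ with product $y$ is
$$\frac{|S|}{|C_S(x)|\,|C_S(z)|}\,\sigma,\qquad \sigma=\sum_{\chi\in\mathrm{Irr}(S)}\frac{\chi(x)\chi(z)\overline{\chi(y)}}{\chi(1)} .$$
A character contributes nothing if it has $\ell$-defect zero for a prime $\ell$ dividing $|x||y||z|$. This condition can be read from its degree. Let $\delta$ be a lower bound for the degrees of the other nontrivial characters, with $\delta=\infty$ if there are none. Let $c$ be the product of the three centraliser orders. Column orthogonality and the Cauchy–Schwarz inequality give
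$$|\sigma-1|\le\sqrt c/\delta.\tag{2}$$

The table gives the orders of $y,z,x$, a value of $\delta$, and the maximal subgroups of order divisible by the prime $|y|$.

| $S$ | orders | $\delta$ | maximal subgroups |
|---|---|---|---|
| $M_{11}$ | 11, 8, 5 | $\infty$ | $L_2(11)$ |
| $M_{12}$ | 11, 10, 3 | see below | $M_{11}$, $L_2(11)$ |
| $M_{22}$ | 11, 7, 5 | $\infty$ | $L_2(11)$ |
| $M_{23}$ | 23, 15, 11 | 896 | $23{:}11$ |
| $M_{24}$ | 23, 21, 10 | $\infty$ | $M_{23}$, $L_2(23)$ |
| $J_1$ | 19, 11, 7 | 56 | $19{:}6$ |
| $J_2$ | 7, 15, 8 | 36 | $U_3(3)$, $L_3(2){:}2$ |
| $J_3$ | 19, 17, 15 | 85 | $L_2(19)$ |
| $J_4$ | 43, 37, 31 | 1333 | $43{:}14$ |
| $HS$ | 11, 15, 7 | 175 | $M_{22}$, $M_{11}$ |
| $McL$ | 11, 15, 14 | 252 | $M_{22}$, $M_{11}$ |
| $Suz$ | 13, 11, 21 | 143 | $G_2(4)$, $L_3(3){:}2$, $L_2(25)$ |
| $Co_3$ | 23, 21, 22 | 253 | $M_{23}$ |
| $Co_2$ | 23, 28, 11 | 253 | $M_{23}$ |
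| $Co_1$ | 23, 39, 35 | 276 | $Co_2$, $Co_3$, $2^{11}{:}M_{24}$ |
| $He$ | 17, 28, 15 | 153 | $S_4(4){:}2$ |
| $Ru$ | 29, 16, 15 | 378 | $L_2(29)$ |
| $O'N$ | 31, 19, 11 | 10944 | $L_2(31)$ |
| $Fi_{22}$ | 13, 22, 21 | 429 | $O_7(3)$, ${}^2F_4(2)'$ |
| $Fi_{23}$ | 23, 17, 35 | 782 | $2^{11}.M_{23}$, $L_2(23)$ |
| $Fi_{24}'$ | 29, 23, 17 | 8671 | $29{:}14$ |
| $HN$ | 19, 22, 21 | 133 | $U_3(8){:}3$ |
| $Ly$ | 67, 37, 31 | 2480 | $67{:}22$ |
| $Th$ | 31, 19, 39 | 248 | $2^5.L_5(2)$, $31{:}15$ |
| $B$ | 47, 31, 55 | 4371 | $47{:}23$ |
| $M$ | 71, 59, 41 | 196883 | $L_2(71)$ |
| ${}^2F_4(2)'$ | 13, 10, 3 | $\infty$ | $L_3(3){:}2$, $L_2(25)$ |

Where $\delta$ is finite, all three elements are self-centralising, except that an element of order 15 in $McL$ has centraliser of order 30. Thus $c<\delta^2$, and $\sigma>0$ by (2).

For $M_{12}$, take $x$ in class $3B$. Only the characters of degrees $1,16,16,144$ contribute, and $\sigma=1+\frac1{16}+\frac1{48}>0$.

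So in every row we may assume that $xz=y$. No listed subgroup has an element of order $|z|$. Hence $\langle x,z\rangle=S$.

**The group $S=\Omega_8^+(2)$.** Take $x,z,y$ of orders $5,9,7$, with fixed spaces of dimensions $4,2,2$ on the natural module. Their centralisers have orders $300,27,7$, and we may take $\delta=4096$. By (2), the number of pairs in $x^S\times z^S$ with product $y$ is $21504\,\sigma>19000$.

The maximal subgroups with elements of orders 7 and 9 are three classes of $\mathrm{Sp}_6(2)$ and three classes of $A_9$. Each of these groups has one class of elements of order 5. Triality permutes cyclically the three classes of each type, and also the three classes of elements of order 5 in $S$.

So those that meet $x^S$ are the stabilisers of nonsingular vectors, and the groups $A_9$ acting on their deleted permutation module. In the latter, elements of order 9 fix no nonzero vector, so they are not in $z^S$.

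The element $y$ fixes exactly one nonsingular vector. Every non-generating pair therefore lies in its stabiliser $\mathrm{Sp}_6(2)$. That group has one class of each of the orders $5,9,7$, with centraliser orders $30,9,7$, and there we may take $\delta=27$. By (2) it contains fewer than $3\cdot5376=16128$ of our pairs. So some pair generates $S$.

By the classification of finite simple groups, Theorem 1 is proved. ∎

## 7. Smooth coverings

The second theorem of [CLT] needs no new case analysis, because it follows from the main theorem of Fairbairn, Magaard and Parker [FMP]. This section is a deduction from that substantial result and is independent of the proof above.

**Theorem 5** ([CLT]). *If the simple group $S$ has nontrivial Schur multiplier, then there is a quasisimple group $G=\langle x,y\rangle$ with $G/Z(G)\cong S$ and $Z(G)\ne1$, such that each of $x,y,xy$ has the same order in $G$ as in $S$.*

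*Proof.* Choose a quasisimple cover $G$ of $S$ whose centre has prime order. If $G=\mathrm{SL}_2(5)$, take $x=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $y=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. The three orders are $5,5,3$.

Otherwise $G$ has a Beauville structure by [FMP]. This means that there are generating pairs $(x_1,y_1)$ and $(x_2,y_2)$ such that no nonidentity power of $x_1$, $y_1$ or $x_1y_1$ is conjugate to a power of $x_2$, $y_2$ or $x_2y_2$. So for at least one $i$, a generator of $Z(G)$ is not a power of $x_i$, $y_i$ or $x_iy_i$. As $|Z(G)|$ is prime, these three elements keep their orders in $S$. ∎
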